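\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\bA}{\mathbf A}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\TA}{\mathit{TA}}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\NE}{NE}

\begin{document}

\title{A short proof of the Krattenthaler--Rubey formula for the Hilbert
series of one-sided ladder determinantal rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Krattenthaler and Rubey expressed the turn generating function of
nonintersecting lattice paths in a one-sided ladder as a determinant, and
deduced a formula for the Hilbert series of one-sided ladder determinantal
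rings. We prove their theorem, in full generality, by a direct induction which
lowers one end point at a time. The corresponding row of the determinant
satisfies the same recurrence as the paths, up to a multiple of the preceding
row. No involution is needed.
\end{abstract}

\section{Introduction}\label{sec:1}

By results of Abhyankar and Kulkarni \cite{Ab,AK} and of Herzog and Trung
\cite{HT}, the numerator of the Hilbert series of a ladder determinantal ring
counts families of nonintersecting lattice paths by their turns. Turns are not
preserved when the tails of two intersecting paths are exchanged, so the usual
Lindstr\"om--Gessel--Viennot argument does not apply to this counting problem.

Determinantal formulas exist nevertheless. For a rectangular region they go
back to Abhyankar \cite{Ab}, and direct proofs were found by Modak \cite{Mo}
and Krattenthaler \cite{Kr}. For {\it one-sided\/} ladders and successive
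starting and end points, Krattenthaler and Prohaska \cite{KP} proved a formula
conjectured by Conca and Herzog \cite{CH}. Krattenthaler and Rubey \cite{KR}
then obtained a different determinant, whose entries count two-rowed arrays,
and which allows much more general starting and end points. Their proof, the
only one of which we are aware, cancels terms in the expanded determinant by an
involution from \cite{Kr}. It takes the basic properties of this involution
from \cite{Kr}, and the identification of the surviving terms from \cite{Ru1}.
Its longest part \cite[Sec.~4.6]{KR} is a case analysis with nested inductions,
which shows that the involution is compatible with the ladder.

The purpose of this paper is to give a short proof of the theorem of
Krattenthaler and Rubey (Theorem~\ref{thm:2} below) which needs none of these
ingredients. We take the rightmost of the highest end points and lower it by
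one unit. For the paths this gives an obvious recurrence. For the arrays,
deletion of last entries gives the same recurrence with one extra term, and
this term is a multiple of the preceding row of the determinant. The ladder is
dealt with by a single inequality, \eqref{eq:ladder}. The induction runs over
the statement of the theorem itself, and it uses only elementary properties of
determinants.

Arguments of this general kind have been used before. The closest is Wang's
inductive proof \cite{Wa} of the formula of \cite{KP}. It moves all end points
simultaneously, and it requires a family of auxiliary transition coefficients
and identities between them; it does not treat the determinant of \cite{KR}.
Lowering one bound at a time follows the pattern of Wachs' proof \cite{Wac} of
the flagged Jacobi--Trudi identity. That the interaction of two neighbours can
be absorbed by two proportional rows is familiar from Sch\"utz's solution
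\cite{Sc} of the asymmetric exclusion process. What we add is an order of
induction in which these ideas apply directly to the arrays of \cite{KR}.

Section~\ref{sec:2} contains the definitions and the known passage from Hilbert
series to lattice paths. In Section~\ref{sec:3} we state the counting theorem
and derive the formula for the Hilbert series (Corollary~\ref{cor:3}). The new
proof is in Section~\ref{sec:4}. It relies on no earlier result.

\section{Ladder determinantal rings and nonintersecting lattice paths}
\label{sec:2}

We follow the notation of \cite{KR}. Intervals $[c,d]$ consist of integers. Let
$a,b$ be positive integers and let $f:[0,a]\to[1,b+1]$ be weakly increasing. We
put $f(x)=f(0)$ for $x<0$. The {\it upper ladder region\/} of $f$ is
\begin{equation}\label{eq:L}
L=\{(x,y):x\in[0,a],\ 0\le y<f(x)\}.
\end{equation}
The associated {\it upper ladder\/} is the matrix
$Y=(Y_{i,j})_{0\le i\le b,\,0\le j\le a}$ in which $Y_{i,j}$ is an
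indeterminate $X_{i,j}$ if $(j,b-i)\in L$, and is $0$ otherwise.

Let $M=[u_1,\dots,u_n\mid v_1,\dots,v_n]$, where $1\le u_1<\dots<u_n\le b+1$
and $1\le v_1<\dots<v_n\le a+1$, and put $u_{n+1}=b+2$, $v_{n+1}=a+2$. For
$t\in[1,n+1]$, take all $t\times t$ minors of $Y$ without zero entries which
lie within the last $u_t-1$ rows or within the last $v_t-1$ columns. Together
they generate an ideal $I_M(Y)$ of the polynomial ring $K[Y]$ over a field $K$.
The quotient $R_M(Y)=K[Y]/I_M(Y)$ is the {\it ladder determinantal ring
cogenerated by $M$}.

{\it Lattice paths\/} have steps $(1,0)$ and $(0,1)$. A {\it NE-turn\/} is a
point at which a vertical step is followed by a horizontal one. Given
$\bA=(A^{(1)},\dots,A^{(n)})$ and $\bE=(E^{(1)},\dots,E^{(n)})$, we write
$\cP_L^+(\bA\to\bE)$ for the set of families $\bP=(P_1,\dots,P_n)$ of paths in
$L$, no two with a common point, such that $P_i$ leads from $A^{(i)}$ to
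$E^{(i)}$. (A path between two points of $L$ lies in $L$ as soon as its
NE-turns do.) The total number of NE-turns of $\bP$ is $\NE(\bP)$. Finally,
$\GF(\mathcal M;w)$ stands for $\sum_{x\in\mathcal M}w(x)$.

The following theorem is known, see \cite[Theorem~1]{KR} and
\cite[Theorem~3.1]{Ru2}. It is needed only for Corollary~\ref{cor:3}. For
completeness we include the usual proof by Viennot's ``light and shadow''
method, as in \cite{KP,Ru2}.

\begin{theorem}\label{thm:1}
Suppose that the points $A^{(i)}=(0,u_{n+1-i}-1)$ and
$E^{(i)}=(a-v_{n+1-i}+1,b)$, $i\in[1,n]$, lie in $L$, and let
$N=(a+b+3)n-\sum_{i=1}^n(u_i+v_i)$. Then
\[
\sum_{\ell\ge0}\dim_KR_M(Y)_\ell\,z^\ell
=\frac{\GF(\cP_L^+(\bA\to\bE);z^{\NE(.)})}{(1-z)^N}.
\]
\end{theorem}

\begin{proof}
A {\it $t$-antichain\/} is a sequence of $t$ points, each strictly south-east
of its predecessor. Let
$D_t=\{(x,y)\in L:y<u_t-1\text{ or }x>a-v_t+1\}$, so that $D_{n+1}=L$. Call
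$S\subseteq L$ a {\it face\/} if there is no $t\in[1,n+1]$ for which
$S\cap D_t$ contains a $t$-antichain. Herzog and Trung \cite[Cor.~4.3]{HT}
proved that the Hilbert series of $R_M(Y)$ is $\sum_S(z/(1-z))^{|S|}$, summed
over all faces, including the empty one.

Say that $\bP\in\cP_L^+(\bA\to\bE)$ {\it carries\/} $S$ if $S$ is contained in
$P_1\cup\dots\cup P_n$ and contains all NE-turns of $\bP$. Every family has $N$
points, so the sets carried by $\bP$ have total weight
$z^{\NE(\bP)}/(1-z)^N$. It remains to show that a face is carried by exactly
one family, and any other subset of $L$ by none.

The {\it shadow\/} of a set consists of the points of $[0,a]\times[0,b]$ weakly
south-east of one of its elements. Given $S_1=S\subseteq L$, let $P_i$ be the
path from $A^{(i)}$ to $E^{(i)}$ along the north-west border of the shadow of
$S_i\cup\{A^{(i)},E^{(i)}\}$, and let $S_{i+1}=S_i\setminus P_i$. The NE-turns
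of $P_i$ lie in $S_i$. The set $S_{i+1}\cup\{A^{(i+1)},E^{(i+1)}\}$ lies
strictly below $P_i$, and hence so does $P_{i+1}$. Thus this family carries $S$
if and only if $S_{n+1}=\emptyset$. No other family can carry $S$: in a
carrying family, the points of $S$ not on the first $i-1$ paths lie in the
shadow of the $i$-th path and include its NE-turns, which forces this path to
be $P_i$.

If $S_{n+1}=\emptyset$, then $S$ is a face, because $D_t$ meets at most the
last $t-1$ paths and a path contains at most one point of an antichain.
Otherwise choose $p_1\in S_{n+1}$. Suppose that $p_t\in S_{n+2-t}$ has been
found and is not in $D_t$. Then $t\le n$, and $p_t$ lies in the rectangle
spanned by the two ends of $P_{n+1-t}$, strictly below this path. So it is
strictly south-east of a NE-turn $p_{t+1}\in S_{n+1-t}$. Eventually
$p_t\in D_t$. Then $p_t,\dots,p_1$ is a $t$-antichain in $S\cap D_t$, and $S$
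is not a face.
\end{proof}

\section{The determinantal formula}\label{sec:3}

Let $A=(\alpha_1,\alpha_2)$ and $E=(\varepsilon_1,\varepsilon_2)$. The set
$\TA(l;A,E;f,d)$ consists of the {\it two-rowed arrays\/} of integers, with
first row $a_{1-l},\dots,a_k$ and second row $b_1,\dots,b_k$ for some
$k\ge\max(0,-l)$, such that
\begin{equation}\label{eq:TA}
\alpha_1-1<a_{1-l}<\dots<a_k<\varepsilon_1+1,\qquad
\alpha_2-1<b_1<\dots<b_k<\varepsilon_2+1,
\end{equation}
and such that $b_r<f(a_{r+d})$ whenever both entries exist. If a row is empty,
its chain in \eqref{eq:TA} reads $\alpha_i-1<\varepsilon_i+1$. The number of
entries of an array $T$ is denoted by $|T|$.

\begin{theorem}[Krattenthaler and Rubey {\cite[Theorem~2]{KR}}]\label{thm:2}
Let $L$ be given by \eqref{eq:L}. Let $A^{(i)}=(A_1^{(i)},A_2^{(i)})$ and
$E^{(i)}=(E_1^{(i)},E_2^{(i)})$, $i\in[1,n]$, be points of $L$ with
\begin{gather}
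A_1^{(1)}\le\dots\le A_1^{(n)},\qquad
f(0)>A_2^{(1)}>\dots>A_2^{(n)},\label{eq:A}\\
E_1^{(1)}<\dots<E_1^{(n)},\qquad
E_2^{(1)}\ge\dots\ge E_2^{(n)}.\label{eq:E}
\end{gather}
Put $\tilde A^{(i)}=A^{(i)}+(-i+1,i)$ and $\tilde E^{(i)}=E^{(i)}+(-i,i-1)$.
Then
\begin{multline}\label{eq:main}
\GF(\cP_L^+(\bA\to\bE);z^{\NE(.)})\\
=\det_{1\le s,t\le n}
\big(\GF(\TA(t-s;\tilde A^{(t)},\tilde E^{(s)};f,s-1);z^{|.|/2})\big).
\end{multline}
\end{theorem}

\begin{remark}
(1) In \cite{KR} it is assumed that $f(x)=f(A_1^{(1)})$ for all
$x\le A_1^{(1)}$. Since $A^{(1)}\in L$, this implies our slightly weaker
assumption $f(0)>A_2^{(1)}$.

(2) The convention for empty rows has no effect on \eqref{eq:main} if every
$E^{(i)}$ is weakly north-east of $A^{(i)}$. Indeed, in the entry $(s,t)$ the
first row can be empty only if $t\le s$, and then
$\tilde A_1^{(t)}\le E_1^{(t)}-t+1\le\tilde E_1^{(s)}+1$. The second row can be
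empty only if $t\ge s$, and then
$\tilde A_2^{(t)}\le A_2^{(s)}+s\le\tilde E_2^{(s)}+1$. In the remaining,
degenerate cases the convention is needed already for $n=1$, and it is used
implicitly in \cite[Sec.~4.6]{KR}.
\end{remark}

The points in Theorem~\ref{thm:1} satisfy \eqref{eq:A} and \eqref{eq:E}, and
they all lie in $L$ if $A^{(1)}$ and $E^{(1)}$ do. Hence the two theorems
together give the main result of \cite{KR}.

\begin{corollary}\label{cor:3}
Let $Y$ be an upper ladder with $Y_{b-u_n+1,0}\ne0$ and $Y_{0,a-v_n+1}\ne0$.
Put $\tilde A^{(i)}=(-i+1,u_{n+1-i}+i-1)$ and
$\tilde E^{(i)}=(a-v_{n+1-i}-i+1,b+i-1)$. Then the Hilbert series of $R_M(Y)$
is
\[
\frac{\det_{1\le s,t\le n}
\big(\GF(\TA(t-s;\tilde A^{(t)},\tilde E^{(s)};f,s-1);z^{|.|/2})\big)}
{(1-z)^{(a+b+3)n-\sum_{i=1}^n(u_i+v_i)}}.
\]
\end{corollary}

\begin{example}
Let $Y$ be a $4\times4$ matrix whose only zero entry is $Y_{0,0}$, and let
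$M=[1,2\mid1,2]$. The denominator is $(1-z)^{12}$, and the numerator is
\[
\det\begin{pmatrix}
1+3z+z^2&z^{1/2}(3+5z+z^2)\\
z^{1/2}(3+5z+z^2)&1+9z+8z^2+z^3
\end{pmatrix}
=1+3z+6z^2+3z^3+z^4.
\]
\end{example}

\section{Proof of Theorem~\ref{thm:2}}\label{sec:4}

Write $E^{(i)}=(x_i,y_i)$, and denote the left and right sides of
\eqref{eq:main} by $F(\bE)$ and $D(\bE)$. We use induction on
$n+y_1+\dots+y_n$. For $n=0$ both sides are $1$, so let $n\ge1$. After
describing the rows of the determinant in Subsection~\ref{sub:rows}, we settle
two boundary cases in Subsection~\ref{sub:boundary}. In all other cases $F$ and
$D$ satisfy the same recurrence, as we show in Subsections~\ref{sub:paths} and
\ref{sub:arrays}.

\subsection{The rows of the determinant}\label{sub:rows}

Let $\cT_{s,t}(x,y)=\TA(t-s;\tilde A^{(t)},(x-s,y+s-1);f,s-1)$. In an array of
this set the length of the first row minus that of the second is $t-s$, and
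\begin{equation}\label{eq:bounds}
\begin{aligned}
A_1^{(t)}-t&<\text{first row}<x-s+1,\\
A_2^{(t)}+t-1&<\text{second row}<y+s.
\end{aligned}
\end{equation}
The condition involving $f$ can be phrased as follows. Set aside the first
$t-1$ entries of the first row and the last $s-1$ entries of the second row
(everything, if there are fewer), and {\it match\/} the remaining entries of
the two rows in order. Then every matched pair $(p,q)$, with $p$ in the first
row, must satisfy $q<f(p)$. Two facts follow at once from \eqref{eq:bounds}.
\begin{itemize}
\item[(a)] $\cT_{s,t}(x,y)$ is empty if $x<A_1^{(t)}$ or $y<A_2^{(t)}$, since
the first row has at least $t-s$ entries and the second has at least $s-t$.
\item[(b)] A matched entry of the second row is at most $y$, since at least
$s-1$ entries follow it.
\end{itemize}
Let $G_s(x,y)$ be the row vector whose $t$-th component is
$\GF(\cT_{s,t}(x,y);z^{|.|/2})$, and let $G_0=0$. Then $D(\bE)$ is the
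determinant with rows $G_1(x_1,y_1),\dots,G_n(x_n,y_n)$.

From now on $y=y_1$, and $m$ is the largest index with $y_m=y$.

\subsection{Two boundary cases}\label{sub:boundary}

{\it Suppose that $x_i<A_1^{(i)}$ or $y_i<A_2^{(i)}$ for some $i$.} Then
$F(\bE)=0$. By (a), \eqref{eq:A} and \eqref{eq:E}, the entry $(s,t)$ of the
matrix vanishes for all $s\le i\le t$ in the first case, and for all
$t\le i\le s$ in the second. This is a zero block whose numbers of rows and
columns add up to $n+1$, so $D(\bE)=0$. We may therefore assume that
\begin{equation}\label{eq:nondeg}
x_i\ge A_1^{(i)}\quad\text{and}\quad y_i\ge A_2^{(i)}\qquad\text{for all }i.
\end{equation}

{\it Suppose that $m=1$ and $y=A_2^{(1)}$.} Then $P_1$ is a horizontal segment,
and all other paths end below its height. So omitting $A^{(1)}$ and $E^{(1)}$
does not change $F$. By \eqref{eq:bounds}, $\cT_{1,1}(x_1,y)$ consists of the
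empty array alone, and by (a) the rest of the first column vanishes. Hence
$D(\bE)$ is the minor indexed by $s,t\ge2$. In the arrays of this minor, add
$1$ to each entry of the first row and subtract $1$ from each entry of the
second. This turns \eqref{eq:bounds} into the bounds for the entry $(s-1,t-1)$
of the problem without $A^{(1)}$ and $E^{(1)}$. In both problems the condition
on matched pairs is automatic, by (b) and $y_s<A_2^{(1)}<f(0)=\min f$. So
omitting $A^{(1)}$ and $E^{(1)}$ does not change $D$ either, and
$F(\bE)=D(\bE)$ by induction.

\subsection{The recurrence for the paths}\label{sub:paths}

In the remaining case we have $y\ge A_2^{(1)}$, with strict inequality if
$m=1$. By \eqref{eq:A} it follows that
\begin{equation}\label{eq:room}
y>A_2^{(m)},\qquad\text{and}\qquad
y+m-1>A_2^{(1)}\ge A_2^{(t)}+t-1\quad\text{for all }t.
\end{equation}
Put $x_0=A_1^{(1)}-1$ and
\[
I=\{x:x_{m-1}<x<x_m,\ (x,y)\in L\}.
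\]
For $m\ge2$ the condition $(x,y)\in L$ is automatic, because
$(x_{m-1},y)=E^{(m-1)}\in L$. For $x\in I\cup\{x_m\}$, let $\bE_x$ arise from
$\bE$ on replacing $E^{(m)}$ by $(x,y-1)$. This point lies in $L$, and by the
choice of $m$ the sequence $\bE_x$ satisfies \eqref{eq:E}. Thus
$F(\bE_x)=D(\bE_x)$ by induction.

The path $P_m$ starts below height $y$. So it ends with a step from some point
$(x,y-1)$ to $(x,y)$, followed by $x_m-x$ horizontal steps. We have
$x>x_{m-1}$, since $P_m$ avoids $E^{(m-1)}$ if $m\ge2$, and starts at $A^{(1)}$
if $m=1$. Hence $x\in I\cup\{x_m\}$. Conversely, for every such $x$ this final
piece can be attached to any family with end points $\bE_x$: the paths with
index less than $m$ stay weakly left of $x_{m-1}$, and those with index greater
than $m$ stay below height $y$. The piece adds one NE-turn if $x<x_m$, and none
otherwise. Therefore
\begin{equation}\label{eq:F}
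F(\bE)=F(\bE_{x_m})+z\sum_{x\in I}F(\bE_x).
\end{equation}

\subsection{The recurrence for the arrays}\label{sub:arrays}

We claim that
\begin{equation}\label{eq:G}
G_m(x_m,y)=G_m(x_m,y-1)+z\sum_{x\in I}G_m(x,y-1)+z^{1/2}G_{m-1}(x_{m-1},y).
\end{equation}
Fix $t$. The largest value allowed in the second row of an array in
$\cT_{m,t}(x_m,y)$ is $y+m-1$. We divide these arrays into three classes, one
for each term of \eqref{eq:G}.

\medskip
(i) {\it The second row does not contain $y+m-1$.} These arrays form
$\cT_{m,t}(x_m,y-1)$. (If the second row is empty, its chain in
\eqref{eq:bounds} holds by \eqref{eq:room}.)

\medskip
(ii) {\it The second row ends with $y+m-1$, and the first row ends with $x-m+1$
for some $x>x_{m-1}$.} Then $x<x_m$ by \eqref{eq:bounds}, and so $x\in I$; for
$m=1$ this uses that the two last entries $x$ and $y$ are matched. Deleting
both last entries leaves an array in $\cT_{m,t}(x,y-1)$. Conversely, let
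$x\in I$, and append these two entries to an array in $\cT_{m,t}(x,y-1)$. The
old matched pairs are unchanged, and the only possible new one is $(x-m+1,q)$,
where $q\le y$ by (b). It is admissible because
\begin{equation}\label{eq:ladder}
y<f(x-m+1).
\end{equation}
For $m=1$ this is part of the definition of $I$. For $m\ge2$ it follows from
$x-m+1\ge x_{m-1}-m+2\ge x_1$ and $(x_1,y)\in L$.

\medskip
(iii) {\it The second row ends with $y+m-1$, and no entry of the first row
exceeds $x_{m-1}-m+1$.} For $m=1$ there is no such array: the first row would
have at least $t$ entries, so its last entry would be at least
$A_1^{(t)}>x_0$. For $m\ge2$ the entry $y+m-1$ is one of those set aside, and
deleting it is a bijection onto $\cT_{m-1,t}(x_{m-1},y)$ which leaves the
matched pairs unchanged. (If the first row is empty, then $t\le m-1$, and its
new chain in \eqref{eq:bounds} holds because
$A_1^{(t)}-t\le x_t-t\le x_{m-1}-m+1$ by \eqref{eq:nondeg} and \eqref{eq:E}.)

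\medskip
This proves \eqref{eq:G}. Now substitute \eqref{eq:G} for row $m$ of $D(\bE)$.
Its last term is zero if $m=1$, and is a multiple of row $m-1$ otherwise, since
$y_{m-1}=y$. So it contributes nothing, and linearity in row $m$ gives
\[
D(\bE)=D(\bE_{x_m})+z\sum_{x\in I}D(\bE_x).
\]
By the induction hypothesis and \eqref{eq:F}, the right side equals $F(\bE)$.
Theorem~\ref{thm:2} is proved. \qed

\begin{thebibliography}{99}

\bibitem{Ab} S. S. Abhyankar, {\it Enumerative combinatorics of Young
tableaux}, Marcel Dekker, New York, 1988.

\bibitem{AK} S. S. Abhyankar and D. M. Kulkarni, {\it On Hilbertian ideals},
Linear Algebra Appl. {\bf 116} (1989), 53--79.

\bibitem{CH} A. Conca and J. Herzog, {\it On the Hilbert function of
determinantal rings and their canonical module}, Proc. Amer. Math. Soc.
{\bf 122} (1994), 677--681.

\bibitem{HT} J. Herzog and N. V. Trung, {\it Gr\"obner bases and multiplicity
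of determinantal and Pfaffian ideals}, Adv. Math. {\bf 96} (1992), 1--37.

\bibitem{Kr} C. Krattenthaler, {\it Counting nonintersecting lattice paths with
turns}, S\'em. Lothar. Combin. {\bf 34} (1995), paper B34i, 17~pp.

\bibitem{KP} C. Krattenthaler and M. Prohaska, {\it A remarkable formula for
counting nonintersecting lattice paths in a ladder with respect to turns},
Trans. Amer. Math. Soc. {\bf 351} (1999), 1015--1042.

\bibitem{KR} C. Krattenthaler and M. Rubey, {\it A determinantal formula for
the Hilbert series of one-sided ladder determinantal rings}, in: Algebra,
Arithmetic and Geometry with Applications, Springer, New York, 2004,
pp.~525--552; arXiv:math/0106076.

\bibitem{Mo} M. R. Modak, {\it Combinatorial meaning of the coefficients of a
Hilbert polynomial}, Proc. Indian Acad. Sci. (Math. Sci.) {\bf 102} (1992),
93--123.

\bibitem{Ru1} M. Rubey, {\it Comment on `Counting nonintersecting lattice paths
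with turns' by C.~Krattenthaler}, S\'em. Lothar. Combin. {\bf 34}, comment on
paper B34i, 2001.

\bibitem{Ru2} M. Rubey, {\it The $h$-vector of a ladder determinantal ring
cogenerated by $2\times2$ minors is log-concave}, arXiv:math/0205212.

\bibitem{Sc} G. M. Sch\"utz, {\it Exact solution of the master equation for the
asymmetric exclusion process}, J. Statist. Phys. {\bf 88} (1997), 427--445.

\bibitem{Wac} M. L. Wachs, {\it Flagged Schur functions, Schubert polynomials,
and symmetrizing operators}, J. Combin. Theory Ser.~A {\bf 40} (1985),
276--289.

\bibitem{Wa} H.-J. Wang, {\it A conjecture of Herzog and Conca on counting of
paths}, arXiv:math/0209398.

\end{thebibliography}

\end{document}
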